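\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fs}{\mathscr S}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[A Matrix Cube Theorem for Every Balanced LMI]{Commuting Dilations and a Matrix Cube Theorem\\ for Every Balanced Linear Matrix Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monic linear pencil $L$ with real symmetric coefficients of size $\nu$ determines a spectrahedron $\fs_L$ and a free spectrahedron $\cD_L$. It is \emph{balanced} if $\cD_L=-\cD_L$. Let $\theta_L(d)$ be the least factor up to which the $d\times d$ tuples in $\cD_L$ dilate to commuting tuples with spectrum in $\fs_L$. Helton, Klep, McCullough and Schweighofer identified $\theta_L(d)$ with the worst case error of the free relaxation of spectrahedral inclusion. They found its supremum over cubes, which has order $\sqrt d$, and proved $\theta_L(d)\le d$ for all balanced pencils.

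We show that the behavior of the cube is the general rule. Every balanced pencil satisfies $\theta_L(d)\le\sqrt{2d\log(2e\nu)}$. Every balanced pencil of size at most $e^d$ in at least $d$ variables satisfies $\theta_L(d)\ge\sqrt d/77$. The largest value of $\theta_L(d)$ over pencils of size $\nu$ is asymptotic to $\sqrt{d\log\nu}$ when $\log d\ll\log\nu\ll d$, and one commuting family of operators achieves this for all pencils at once.

As a consequence, the matrix cube theorem of Ben-Tal and Nemirovski extends from intervals to arbitrary balanced blocks. We also give a formula that determines $\theta_L(d)$ up to an absolute constant for each balanced pencil of size at most $e^d$, and we bound the scaling that makes a $k$-positive map completely positive.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether one spectrahedron lies inside another is a basic problem of robust optimization. It is NP-hard even when the inner set is a cube \cite{BtN}. Allowing the variables to be matrices turns the problem into a question of complete positivity, and hence into a semidefinite program \cite{HKM}. The usefulness of this free relaxation depends on how large its error can be.

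Helton, Klep, McCullough and Schweighofer \cite{HKMS} showed that the error equals the scale factor in a dilation problem. For cubes and outer pencils of size $d$ they proved that the bound $\vartheta(d)\sim\sqrt{\pi d}/2$ of Ben-Tal and Nemirovski is optimal. For an arbitrary balanced inner pencil they obtained the much weaker bound $d$.

This article treats all balanced pencils. It turns out that the error is governed by $\sqrt d$ for each of them, and that the shape of the inner spectrahedron can contribute no more than the square root of the logarithm of its size. We determine the worst case asymptotically, including the leading constant. The remainder of the introduction states the results and says where each is proved.

\subsection{Pencils, spectrahedra and the commutability index}

Write $\bS_n$ for the real symmetric $n\times n$ matrices and $\|\cdot\|$ for the operator norm. Logarithms are natural. For $A\in\bS_\nu^g$ and $X\in\bS_n^g$ put
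\[
\La_A(X)=\sum_{j=1}^gA_j\otimes X_j,\qquad L_A(X)=I-\La_A(X).
\]
We call $L=L_A$ a \textbf{monic pencil} of \textbf{size} $\nu$. Its \textbf{free spectrahedron} $\cD_L$ has levels $\cD_L(n)=\{X\in\bS_n^g:L(X)\succeq0\}$, and its \textbf{spectrahedron} is $\fs_L=\cD_L(1)$.

We call $L$ \textbf{balanced} if $\fs_L$ is bounded and $\cD_L=-\cD_L$. In that case
\[
\cD_L=\{X:\|\La_A(X)\|\le1\},
\]
and $\fs_L$ is the unit ball of the norm $x\mapsto\|\La_A(x)\|$ on $\R^g$. We denote the dual norm by $h_L$. Every bounded spectrahedron that is symmetric about the origin has a balanced description, namely $L(x)\oplus L(-x)$.

A tuple $X\in\bS_d^g$ \textbf{dilates} to a tuple $T$ of operators on a Hilbert space $\cH$ if $X_j=V^*T_jV$ for all $j$ and some isometry $V:\R^d\to\cH$. Let $\theta_L(d)$ be the least $\theta$ such that, for each $X\in\cD_L(d)$, the tuple $X/\theta$ dilates to commuting self-adjoint operators with joint spectrum in $\fs_L$. The reciprocal of $\theta_L(d)$ is the \textbf{commutability index} $\tau(L)(d)$ of \cite{HKMS}.

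By \cite[Theorem 1.4]{HKMS}, $\theta_L(d)$ is also the least $\theta$ such that
\[
\fs_L\subseteq\fs_{L_B}\quad\text{implies}\quad\cD_L\subseteq\theta\,\cD_{L_B}\qquad\text{for all }B\in\bS_d^g .
\]
The last inclusion need only be tested at level $d$ \cite[Lemma 2.3]{HKMS}. Thus, for balanced $L$,
\begin{equation}\label{eq:dual}
\theta_L(d)=\sup\big\{\|\La_B(X)\|:X\in\cD_L(d),\ B\in\bS_d^g,\ \fs_L\subseteq\fs_{L_B}\big\}.
\end{equation}

\subsection{Simultaneous dilations}

In the first theorem, the space, the isometry and the commuting family depend only on $d$.

\begin{thm}[Simultaneous Dilation]\label{thm:dilate}
For each $d$ there are a Hilbert space $\cH$, an isometry $V:\R^d\to\cH$, a commuting family $\mathscr A_d$ of self-adjoint operators on $\cH$, and numbers $\vartheta(d,\nu)$, $\nu\ge2$, with the following property. If $L$ is a balanced pencil of size at most $\nu$, in any number $g$ of variables, and $X\in\cD_L(d)$, then
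\[
X=\vartheta(d,\nu)\,V^*TV
\]
for some $T\in\mathscr A_d^g$ with joint spectrum in $\fs_L$. For every integer $p\ge2$,
\begin{equation}\label{eq:main}
\vartheta(d,\nu)\le19^{2/p}\sqrt{(d+2p)\big(\log(2\nu)+p\big)}.
\end{equation}
In particular, $\vartheta(d,\nu)\le C\sqrt{d\log\nu}$ for an absolute constant $C$, and
\[
\vartheta(d,\nu)\le(1+o(1))\sqrt{d\log\nu}\qquad\text{as }d,\nu\to\infty.
\]
\end{thm}

\begin{proof}
See Section \ref{sec:dilate}.
\end{proof}

The leading constant cannot be lowered, even if the dilation is chosen separately for each tuple. Let $\Theta(d,\nu)$ denote the supremum of $\theta_L(d)$ over balanced pencils of size at most $\nu$, so that $\Theta(d,\nu)\le\vartheta(d,\nu)$.

\begin{thm}\label{thm:sharp}\mbox{}
\begin{enumerate}[\rm(a)]
\item If $d\to\infty$, $\log\nu/\log d\to\infty$ and $\log\nu/d\to0$, then
\[
\Theta(d,\nu)\sim\vartheta(d,\nu)\sim\sqrt{d\log\nu}.
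\]
\item For all $d$ and all $\nu\ge100d^2$,
\[
\tfrac1{68}\sqrt{d\min\{d,\log\nu\}}\le\Theta(d,\nu)\le\min\big\{d,\sqrt{2d\log(2e\nu)}\big\}.
\]
\end{enumerate}
In both parts the lower bound comes from diagonal pencils, that is, from polytopes.
\end{thm}

\begin{proof}
See Section \ref{sec:sharp}.
\end{proof}

\subsection{The matrix cube problem with arbitrary blocks}

The theorem of Ben-Tal and Nemirovski depends neither on the number of uncertain parameters nor on the size of the outer pencil, but only on the ranks of its coefficients. These features persist when each interval is replaced by an arbitrary balanced spectrahedron.

\begin{thm}\label{thm:blocks}
Let $L_1,\dots,L_r$ be balanced pencils of size at most $\nu$ in disjoint groups of variables, and let $L=L_1\oplus\dots\oplus L_r$. Let $L_B$ be a monic pencil of any size in the same variables. Suppose that, for each $i$, the ranges of the coefficients of $L_B$ belonging to the $i$-th group span a space of dimension at most $d$. Then
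\[
\fs_{L_1}\times\dots\times\fs_{L_r}\subseteq\fs_{L_B}\quad\text{implies}\quad\cD_L\subseteq\vartheta(d,\nu)\,\cD_{L_B}.
\]
\end{thm}

\begin{proof}
See Subsection \ref{sec:blocks}.
\end{proof}

Taking each $L_i$ to be $(1-x_i)\oplus(1+x_i)$ recovers the matrix cube theorem up to an absolute constant.

\subsection{The commutability index of an individual pencil}

The supremum in \eqref{eq:dual} ranges over two tuples of matrices. It can be replaced by an optimization over vectors. For balanced $L=L_A$ let
\begin{equation}\label{eq:Gamma}
\Gamma_L(d)=\max\sum_{l=1}^d\langle u_l,v_l\rangle ,
\end{equation}
where $u_1,\dots,u_d,v_1,\dots,v_d\in\R^g$ are subject to
\begin{equation}\label{eq:constraints}
\sum_{l=1}^d\La_A(u_l)^2\preceq I,\qquad\qquad\sum_{l=1}^d\langle v_l,x\rangle^2\le1\quad\text{for all }x\in\fs_L .
\end{equation}

\begin{thm}\label{thm:formula}
If $L$ is balanced of size $\nu$, then for every $d$,
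\[
\frac{\Gamma_L(d)}{36\sqrt{1+(\log\nu)/d}}\le\theta_L(d)\le\Gamma_L(d).
\]
If $L$ is diagonal, then $\theta_L(d)\ge\Gamma_L(d)/12$ regardless of $\nu$.
\end{thm}

\begin{cor}\label{cor:law}
If $L$ is a balanced pencil of size $\nu$ in $g$ variables and $m=\min\{d,g\}$, then
\[
\frac{\sqrt m}{54\sqrt{1+(\log\nu)/d}}\le\theta_L(d)\le\sqrt{2m\log(2e\nu)}.
\]
\end{cor}

\begin{proof}
Both statements are proved in Section \ref{sec:formula}.
\end{proof}

Suppose $g\ge d$. If $\nu\le e^d$, the lower bound gives $\theta_L(d)\ge\sqrt d/77$. So no choice of symmetric body, and no balanced description of it of that size, improves on the cube by more than a constant factor. It also follows that a balanced description whose error stays bounded as $d\to\infty$ must have size at least $e^{cd^2}$, where $c>0$ depends on the bound.

\subsection{Consequences for completely positive maps}

If $\fs_{L_A}$ is bounded, the unital linear map $A_j\mapsto B_j$ is $k$-positive exactly when $\cD_{L_A}(k)\subseteq\cD_{L_B}(k)$ \cite[Theorem 3.5]{HKM}. Thus the preceding results describe the scaling that makes a positive map completely positive. The next theorem covers the intermediate degrees of positivity.

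\begin{thm}\label{thm:kpos}
Let $L_A$ be balanced of size $\nu$, let $B\in\bS_d^g$ and let $1\le k\le d$. If the unital map $A_j\mapsto B_j$ is $k$-positive, then the unital map $A_j\mapsto B_j/\rho$ is completely positive for
\[
\rho=\sqrt{40\,\frac dk\,\log(2e\nu k)}.
\]
If $g\ge d$ and $\nu\le e^d$, then any $\rho$ that has this property for all $B\in\bS_d^g$ is at least
\[
\frac1{77}\sqrt{\frac{d}{2k\log(2e\nu)}}.
\]
\end{thm}

\begin{proof}
See Section \ref{sec:kpos}.
\end{proof}

\subsection{Earlier work and limitations}

Since \cite{HKMS}, bounds linear in $g$ have been proved under symmetry assumptions \cite{DDSS,FNT}, and a bound linear in $d$ has been proved for complex matrices \cite{BN18}. Finer results concern particular bodies. These include $\ell_p$ balls \cite{PSS}, the cube with Hermitian variables \cite{BN22}, products of simplices \cite{BEKMN,DF} and the polydisc \cite{Tho}. Matrix cube theorems for real and complex scalar blocks and for full matrix blocks appear in \cite{BNR}. We know of no earlier bound of smaller order than $\min\{d,g\}$ that is valid for an arbitrary balanced pencil.

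Several ingredients are borrowed. Rounding with the quadratic forms of a Gaussian vector is the method of \cite{BtN}. The logarithm comes from the noncommutative Khintchine inequality, which we use in the martingale form of Tropp \cite{Tro11,Tro}. The same logarithm governs the maximization of quadratic forms over polytopes and spectrahedra \cite{NRT,JN}. Applied to the form $\tr\La_B(x)^2$, those results give a different relaxation with error $O(\sqrt{d\log\nu})$, but they do not produce dilations.

Theorem \ref{thm:formula} is a fixed size relative of the theorem of Paulsen and Pisier on maps from minimal to maximal operator spaces; see \cite{Pau} and \cite[Theorem 3.8]{Pis}. Testing against Gaussian matrices goes back to \cite{JP,HT}, and the estimate for pairings in Lemma \ref{lem:goe} is due to Buchholz \cite{Buc}.

We do not find $\Theta(d,\nu)$ exactly for finite $d$ and $\nu$, and the numerical constants other than the one in Theorem \ref{thm:sharp}(a) are not claimed to be optimal. The proofs use that the variables are real symmetric, and we make no claim for complex Hermitian variables. For pencils that are not balanced we have only the following consequences.

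\begin{rem}
Let $L$ have size $\nu$ and a bounded spectrahedron, and put $L^\pm(x)=L(x)\oplus L(-x)$. If $-\cD_L\subseteq\alpha\cD_L$ with $\alpha\ge1$, then $\cD_L\subseteq\alpha\cD_{L^\pm}$ and $\fs_{L^\pm}\subseteq\fs_L$. Hence $\theta_L(d)\le\alpha\sqrt{2d\log(4e\nu)}$. If $\fs_L=-\fs_L$, then $\theta_L(d)\ge\theta_{L^\pm}(d)$. So the lower bound of Corollary \ref{cor:law}, with $2\nu$ in place of $\nu$, applies to every description of a symmetric body by a monic pencil.
\end{rem}

\subsection{Reader's guide}

Section \ref{sec:gauss} collects three Gaussian estimates. Section \ref{sec:dilate} constructs the commuting family and proves Theorems \ref{thm:dilate} and \ref{thm:blocks}. Section \ref{sec:formula} proves Theorem \ref{thm:formula} and its corollary, and it can be read without Section \ref{sec:dilate}. Section \ref{sec:sharp} builds the extremal polytopes, using a tail estimate for the beta distribution. Section \ref{sec:kpos} deals with $k$-positive maps.

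\section{Gaussian Preliminaries}\label{sec:gauss}

For a real random variable $F$ we write $\|F\|_p=(\E|F|^p)^{1/p}$. For $Z,X\in\bS_d^g$ and $v,w\in\R^d$ we write
\[
\langle Z,X\rangle=\sum_j\tr(Z_jX_j),\qquad v^TXw=(v^TX_1w,\dots,v^TX_gw)\in\R^g.
\]
If $\varphi$ is a $1$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{eq:conc}
\E\varphi^2\le(\E\varphi)^2+1,\qquad\PP(\varphi\ge\E\varphi+t)\le e^{-t^2/2}\quad(t\ge0);
\end{equation}
see \cite{BLM}.

\begin{lem}\label{lem:series}
Let $H,M_1,\dots,M_r\in\bS_\nu$ with $\sum_lM_l^2\preceq\sigma^2I$. If $\eta$ is a standard Gaussian vector in $\R^r$, then
\begin{enumerate}[\rm(a)]
\item $\E\tr\exp\big(H+\sum_l\eta_lM_l\big)\le e^{\sigma^2/2}\tr e^H$;
\item $\E\big\|\sum_l\eta_lM_l\big\|^2\le2\sigma^2\log(2e\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Lieb's concavity theorem gives $\E\tr\exp(H+Y)\le\tr\exp(H+\log\E e^Y)$ for a random symmetric matrix $Y$ \cite[Corollary 3.3]{Tro}. Apply this to one summand at a time, using $\log\E e^{\eta_lM_l}=M_l^2/2$. The left side of (a) is then at most $\tr\exp(H+\frac12\sum_lM_l^2)$, and (a) follows.

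By (a) and Chernoff's bound, the norm in (b) exceeds $t$ with probability at most $\min\{1,2\nu e^{-t^2/2\sigma^2}\}$. Integrating against $2t\,dt$ gives (b).
\end{proof}

The next lemma is a case of the comparison of moments for vector valued Gaussian polynomials. We include the standard argument to record the constant.

\begin{lem}\label{lem:moments}
Let $h$ be a norm on $\R^g$, let $Z\in\bS_d^g$, and let $F=h(\xi^TZ\xi)$, where $\xi$ is standard Gaussian in $\R^d$. If $p\ge2$ and $1/p+1/p'=1$, then $\|F\|_{p'}\le19^{2/p}\,\E F$.
\end{lem}

\begin{proof}
Put $\mu=\E\,\xi^TZ\xi$, $q=\xi^TZ\xi-\mu$ and $F_0=h(q)$. Let $\xi'$ be an independent copy of $\xi$ and define
\[
(Pu)(\xi)=\E_{\xi'}\,u\big(\sqrt{1/3}\,\xi+\sqrt{2/3}\,\xi'\big).
\]
By Nelson's theorem \cite{Nel}, $P$ is a contraction from $L^2$ to $L^4$. Since $Pq=q/3$, convexity gives $F_0\le3PF_0$. Therefore $\|F_0\|_4\le3\|F_0\|_2$. Combining this with $\|F_0\|_2\le\|F_0\|_1^{1/3}\|F_0\|_4^{2/3}$ yields $\|F_0\|_2\le9\|F_0\|_1$.

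Jensen's inequality gives $h(\mu)\le\E F$, so $\|F_0\|_1\le2\E F$ and $\|F\|_2\le19\E F$. Finally, $\|F\|_{p'}\le\|F\|_1^{1-2/p}\|F\|_2^{2/p}$.
\end{proof}

\begin{lem}\label{lem:goe}
Let $G_1,\dots,G_d$ be independent standard Gaussian vectors in $\bS_d$ with the trace inner product, and let $\beta=\max_{|y|\le1}\|\sum_ly_lG_l\|$. Then
\begin{enumerate}[\rm(a)]
\item $\|\beta\|_2\le(1+\sqrt2)\sqrt{d+1}$;
\item if $M_1,\dots,M_d\in\bS_\nu$ satisfy $\sum_lM_l^2\preceq I$ and $\alpha=\|\sum_lM_l\otimes G_l\|$, then
\[
\|\alpha\|_2\le\sqrt e\,(3+\sqrt2)\sqrt{d+\log\nu}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The variable $\beta$ is the maximum of $\sum_ly_l\,w^TG_lw$ over unit vectors $y,w\in\R^d$. Put $s=\langle y,y'\rangle$ and $t=\langle w,w'\rangle$. The increments of this process have variance
\[
2-2st^2\le2(1-s)+2(1-t^2)\le|y-y'|^2+2|w-w'|^2.
\]
Compare it with $\langle y,\zeta\rangle+\sqrt2\langle w,\zeta'\rangle$, where $\zeta,\zeta'$ are independent standard Gaussian vectors. The Sudakov--Fernique inequality \cite[Section 7.2]{Ver} gives $\E\beta\le(1+\sqrt2)\sqrt d$. As $\beta$ is $1$-Lipschitz, (a) follows from \eqref{eq:conc}. The tail bound in \eqref{eq:conc} also gives $\E(\beta-\E\beta)_+^{2p}\le2^pp!$ for positive integers $p$, whence
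\begin{equation}\label{eq:beta}
\|\beta\|_{2p}\le(1+\sqrt2)\sqrt d+\sqrt{2p}.
\end{equation}

(b) By Wick's formula,
\[
\E\tr\Big(\sum_lM_l\otimes G_l\Big)^{2p}=\sum_\pi c_\pi\tr M_\pi .
\]
Here $\pi$ runs over the pairings of $\{1,\dots,2p\}$, and $M_\pi$ is the sum of $M_{l_1}\cdots M_{l_{2p}}$ over the index sequences that are constant on each pair. The weights $c_\pi$ do not depend on the $M_l$. They are nonnegative because the entries of $G_1$ have nonnegative covariances, and $\sum_\pi c_\pi=\E\tr G_1^{2p}$.

The map $Rw=\sum_lM_lw\otimes e_l$ is a contraction. Read the positions $2p,\dots,1$ in order. When a pair is first met, apply $R$, creating a new tensor factor. When it is met again, apply $R^T$ to $\R^\nu$ and that factor. The resulting product of contractions is $M_\pi$, so $\|M_\pi\|\le1$. Consequently
\[
\E\alpha^{2p}\le\nu\,\E\tr G_1^{2p}\le\nu d\,\E\beta^{2p}.
\]
Take $p=\lceil d+\log\nu\rceil$. Then $(\nu d)^{1/2p}\le\sqrt e$ and $p\le2(d+\log\nu)$, so (b) follows from \eqref{eq:beta}.
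\end{proof}

\section{One Commuting Family for All Pencils}\label{sec:dilate}

In this section we prove Theorems \ref{thm:dilate} and \ref{thm:blocks}. We first represent a tuple by an unbounded random point of $\R^g$. A duality argument then replaces it by a point that stays in a multiple of the spectrahedron.

\subsection{The family}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $\xi$ have law $\gamma$. Put
\[
\cH=L^2(\R^d,\gamma),\qquad(Vw)(\xi)=\langle w,\xi\rangle .
\]
Then $V$ is an isometry. Let $\mathscr A_d$ consist of the operators $M_f$ of multiplication by bounded measurable real functions $f$. We have $V^*M_fV=\E[f(\xi)\xi\xi^T]$. If $f=(f_1,\dots,f_g)$ takes values in a compact set, then the joint spectrum of $(M_{f_1},\dots,M_{f_g})$ lies in that set.

\begin{lem}\label{lem:support}
Let $L$ be balanced, let $X\in\bS_d^g$ and let $\vartheta>0$. There is a measurable $f:\R^d\to\fs_L$ with $X_j=\vartheta\,V^*M_{f_j}V$ for all $j$ if and only if
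\begin{equation}\label{eq:support}
\langle Z,X\rangle\le\vartheta\,\E\,h_L(\xi^TZ\xi)\qquad\text{for all }Z\in\bS_d^g.
\end{equation}
\end{lem}

\begin{proof}
The functions with values in $\fs_L$ form a weak-$*$ compact convex subset of $L^\infty(\gamma;\R^g)$. The entries of $\xi\xi^T$ are integrable, so the image of this set under $f\mapsto(\E[f_j\xi\xi^T])_j$ is compact and convex. The support function of the image at $Z$ is
\[
\sup_f\E\langle f(\xi),\xi^TZ\xi\rangle=\E\,h_L(\xi^TZ\xi).
\]
The separation theorem completes the proof.
\end{proof}

Define $\vartheta(d,\nu)$ to be the least $\vartheta$ for which \eqref{eq:support} holds for all balanced $L$ of size at most $\nu$ and all $X\in\cD_L(d)$. In view of Lemma \ref{lem:support}, it remains to prove \eqref{eq:main}.

\subsection{A martingale representation}

Fix a balanced pencil $L=L_A$ of size at most $\nu$ and a tuple $X\in\cD_L(d)$. The geometry of $L$ enters only through the following observation.

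\begin{lem}\label{lem:column}
For every $w\in\R^d$,
\[
\sum_{l=1}^d\La_A(w^TXe_l)^2=(I\otimes w)^T\La_A(X)^2(I\otimes w)\preceq|w|^2I.
\]
\end{lem}

\begin{proof}
The matrix $\La_A(w^TXe_l)=(I\otimes w)^T\La_A(X)(I\otimes e_l)$ is a real linear combination of the $A_j$, and is therefore symmetric. Multiply it by its transpose, sum over $l$, and use $\|\La_A(X)\|\le1$.
\end{proof}

Let $n\ge2$, and let $\eta_1,\dots,\eta_n$ be independent standard Gaussian vectors in $\R^d$. Put
\[
W_t=\eta_1+\dots+\eta_t,\qquad\xi=\frac{W_n}{\sqrt n},\qquad y=\frac1{n-1}\sum_{t=2}^nW_{t-1}^TX\eta_t\in\R^g .
\]
The vector $\xi$ has law $\gamma$. The choice $n=2$ already gives the right order of magnitude. Letting $n$ grow gives the sharp constant.

\begin{lem}\label{lem:represent}
For each $j$, $\E[y_j\,\xi\xi^T]=X_j$.
\end{lem}

\begin{proof}
Let $s<t$. The matrix $\E[(\eta_s^TX_j\eta_t)\,\eta_{s'}\eta_{t'}^T]$ equals $X_j$ when $(s',t')$ is $(s,t)$ or $(t,s)$. Otherwise it vanishes by parity. Hence
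\[
\E[y_j\xi\xi^T]=\frac1{n(n-1)}\binom n2\,2X_j=X_j.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:size}
Let $N=\|\La_A(y)\|$. For every integer $p\ge1$,
\[
\|N\|_p\le\sqrt{\frac n{n-1}\,(d+2p)\big(\log(2\nu)+p\big)}.
\]
\end{lem}

\begin{proof}
Set $S_1=0$, $Q_1=0$ and, for $2\le t\le n$,
\[
S_t=S_{t-1}+\frac{\La_A(W_{t-1}^TX\eta_t)}{n-1},\qquad Q_t=Q_{t-1}+\frac{|W_{t-1}|^2}{(n-1)^2}.
\]
Thus $S_n=\La_A(y)$. Given $\eta_1,\dots,\eta_{t-1}$, the number $Q_t$ is determined and $S_t-S_{t-1}$ is a Gaussian series. By Lemma \ref{lem:column}, the squares of its coefficients sum to at most $(Q_t-Q_{t-1})I$. Lemma \ref{lem:series}(a) therefore shows that $e^{-\lambda^2Q_t/2}\tr e^{\lambda S_t}$ is a supermartingale for each real $\lambda$. Using both $\lambda$ and $-\lambda$, we obtain
\[
\E\exp\big(\lambda N-\lambda^2Q_n/2\big)\le2\nu\qquad(\lambda>0).
\]
Let $U$ be the positive part of $\lambda N-\lambda^2Q_n/2-\log(2\nu)$. By Markov's inequality, $\PP(U>t)\le e^{-t}$, so $\|U\|_p\le(p!)^{1/p}\le p$. It follows that
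\[
\|N\|_p\le\frac\lambda2\|Q_n\|_p+\frac{\log(2\nu)+p}\lambda .
\]
Minimizing over $\lambda$ gives $\|N\|_p^2\le2\|Q_n\|_p(\log(2\nu)+p)$.

The variable $|W_t|^2/t$ is chi-squared with $d$ degrees of freedom. Its $p$-th moment is $d(d+2)\cdots(d+2p-2)\le(d+2p)^p$. Hence
\[
\|Q_n\|_p\le\frac{d+2p}{(n-1)^2}\sum_{t=1}^{n-1}t=\frac{n(d+2p)}{2(n-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilate}]
Let $Z\in\bS_d^g$ and $F=h_L(\xi^TZ\xi)$. By Lemma \ref{lem:represent}, H\"older's inequality and Lemma \ref{lem:moments},
\[
\langle Z,X\rangle=\E\langle\xi^TZ\xi,y\rangle\le\E[FN]\le19^{2/p}\,\|N\|_p\,\E F.
\]
Insert the bound of Lemma \ref{lem:size} and let $n\to\infty$. Since $\E F$ does not depend on $n$, this proves \eqref{eq:main}.

The choice $p=2$ gives the bound $C\sqrt{d\log\nu}$. For the asymptotic bound, let $p\to\infty$ with $p=o(\min\{d,\log\nu\})$.
\end{proof}

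\subsection{Blocks of small rank}\label{sec:blocks}

Identify a vector $\psi\in\R^{n'}\otimes\R^n$ with the $n'\times n$ matrix $\Psi$ of its coordinates. For $B\in\bS_{n'}^g$ and $X\in\bS_n^g$ we have
\begin{equation}\label{eq:Psi}
\langle\La_B(X)\psi,\psi\rangle=\langle\Psi^TB\Psi,X\rangle,\qquad|\psi|^2=\tr(\Psi^T\Psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Let $X\in\cD_L(n)$. After adding a zero direct summand we may assume $n\ge d$. Let $\psi$ be a unit vector and put $Z=\Psi^TB\Psi$. Denote by $Z^{(i)}$ and $X^{(i)}$ the subtuples belonging to the $i$-th group of variables.

The ranges of the members of $Z^{(i)}$ lie in a $d$-dimensional subspace $E_i\subseteq\R^n$. Compressing $X^{(i)}$ to $E_i$ gives an element of $\cD_{L_i}(d)$ and leaves $\langle Z^{(i)},X^{(i)}\rangle$ unchanged. If $\zeta$ is standard Gaussian in $\R^n$, its projection onto $E_i$ is standard Gaussian there. So \eqref{eq:support} gives
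\[
\langle Z^{(i)},X^{(i)}\rangle\le\vartheta(d,\nu)\,\E\,h_{L_i}(\zeta^TZ^{(i)}\zeta).
\]
Because $\fs_L$ is the product of the $\fs_{L_i}$,
\[
\sum_ih_{L_i}(\zeta^TZ^{(i)}\zeta)=\max_{x\in\fs_L}(\Psi\zeta)^T\La_B(x)(\Psi\zeta)\le|\Psi\zeta|^2.
\]
The right side has mean $1$. Summing over $i$ and using \eqref{eq:Psi} gives $\La_B(X)\preceq\vartheta(d,\nu)I$.
\end{proof}

\section{A Formula for the Commutability Index}\label{sec:formula}

Here we prove Theorem \ref{thm:formula} and Corollary \ref{cor:law}. Throughout, $L=L_A$ is balanced of size $\nu$. All of our lower bounds use the same test. Take $\Psi=I/\sqrt d$ in \eqref{eq:Psi} and apply \eqref{eq:dual} after rescaling. This gives
\begin{equation}\label{eq:test}
\frac1d\langle B,X\rangle\le\theta_L(d)\,\|\La_A(X)\|\,\max_{x\in\fs_L}\|\La_B(x)\|\qquad(B,X\in\bS_d^g).
\end{equation}

\subsection{From matrices to vectors}

\begin{prop}\label{prop:upper}
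We have $\theta_L(d)\le\Gamma_L(d)$.
\end{prop}

\begin{proof}
Let $X$ and $B$ be as in \eqref{eq:dual}, and let $\psi\in\R^d\otimes\R^d$ be a unit vector. Since $X$ may be replaced by $-X$, it suffices to bound $\langle\La_B(X)\psi,\psi\rangle$ from above. After conjugating $B$ and $X$ by orthogonal matrices, we may assume $\psi=\sum_k\sigma_ke_k\otimes e_k$, with $\sigma_k\ge0$ and $\sum_k\sigma_k^2=1$.

Write $X_{kl}=e_k^TXe_l$ and $B_{kl}=e_k^TBe_l$, and put
\[
\eps_{kl}=\frac{2\sigma_k\sigma_l}{\sigma_k^2+\sigma_l^2}\in[0,1],
\]
with $\eps_{kl}=0$ when the denominator vanishes. All three arrays are symmetric in $k$ and $l$, so
\[
\langle\La_B(X)\psi,\psi\rangle=\sum_{k,l}\sigma_k\sigma_l\langle X_{kl},B_{kl}\rangle=\sum_k\sigma_k^2\sum_l\langle X_{kl},\eps_{kl}B_{kl}\rangle .
\]
Fix $k$, and set $u_l=X_{kl}$ and $v_l=\eps_{kl}B_{kl}$. The matrix $\sum_l\La_A(u_l)^2$ is the $k$-th diagonal block of $\La_A(X)^2$, and so is at most $I$. For $x\in\fs_L$ we have $\sum_l\langle v_l,x\rangle^2\le|\La_B(x)e_k|^2\le1$. Thus \eqref{eq:constraints} holds, and each inner sum is at most $\Gamma_L(d)$.
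\end{proof}

\subsection{From vectors to matrices}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The upper bound is Proposition \ref{prop:upper}. For the lower bound, let $u_l,v_l$ attain the maximum in \eqref{eq:Gamma}. Let $G_l$ and $\beta$ be as in Lemma \ref{lem:goe}, and define random tuples by
\[
X_j=\sum_l(u_l)_j\,G_l,\qquad B_j=\sum_l(v_l)_j\,G_l .
\]
Since $\E\tr(G_lG_{l'})=\delta_{ll'}\,d(d+1)/2$, we have
\[
\E\,\frac1d\langle B,X\rangle=\frac{d+1}2\,\Gamma_L(d).
\]
For $x\in\fs_L$, the matrix $\La_B(x)=\sum_l\langle v_l,x\rangle G_l$ has norm at most $\beta$. Moreover, $\|\La_A(X)\|$ is the variable $\alpha$ of Lemma \ref{lem:goe} for $M_l=\La_A(u_l)$. Taking expectations in \eqref{eq:test} gives
\begin{equation}\label{eq:ab}
\frac{d+1}2\,\Gamma_L(d)\le\theta_L(d)\,\|\alpha\|_2\,\|\beta\|_2 .
\end{equation}
Apply Lemma \ref{lem:goe} and note that $2\sqrt e\,(3+\sqrt2)(1+\sqrt2)<36$. This proves the general lower bound.

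If $L$ is diagonal, then $\La_A(X)$ is a direct sum of matrices $\sum_ly_lG_l$ with $|y|\le1$. Hence $\alpha\le\beta$, and \eqref{eq:ab} gives $\Gamma_L(d)\le(6+4\sqrt2)\theta_L(d)\le12\,\theta_L(d)$.
\end{proof}

\subsection{The range of $\Gamma_L$}

Corollary \ref{cor:law} follows from Theorem \ref{thm:formula} and the next proposition.

\begin{prop}
With $m=\min\{d,g\}$,
\[
\tfrac23\sqrt m\le\Gamma_L(d)\le\sqrt{2m\log(2e\nu)}.
\]
\end{prop}

\begin{proof}
Let $u_l,v_l$ satisfy \eqref{eq:constraints}. Define $U:\R^d\to\R^g$ by $Ue_l=u_l$, and $W:\R^g\to\R^d$ by $Wx=(\langle v_l,x\rangle)_l$. Then $|Wx|\le\|\La_A(x)\|$ for all $x$, and $WU$ has rank at most $m$. With $\xi$ standard Gaussian in $\R^d$,
\[
\Big(\sum_l\langle u_l,v_l\rangle\Big)^2=(\tr WU)^2\le m\,\E|WU\xi|^2\le m\,\E\Big\|\sum_l\xi_l\La_A(u_l)\Big\|^2.
\]
Lemma \ref{lem:series}(b) now gives the upper bound.

For the lower bound we use the selection procedure of Dvoretzky and Rogers. The number $\Gamma_L(d)$ is invariant under linear changes of variables. By John's theorem \cite{Ball}, we may assume that $\fs_L$ lies in the Euclidean unit ball and that
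\[
\sum_ic_iw_iw_i^T=I
\]
for some unit vectors $w_i\in\fs_L$ and weights $c_i>0$. Taking traces shows $\sum_ic_i=g$.

Suppose $l\le m$ and orthonormal vectors $v_1,\dots,v_{l-1}$ have been chosen. Let $P$ be the projection onto their orthogonal complement. As $\sum_ic_i|Pw_i|^2=g-l+1$, some $w=w_i$ satisfies
\[
|Pw|^2\ge1-\frac{l-1}g\ge1-\frac{l-1}m.
\]
Set $v_l=Pw/|Pw|$ and $u_l=w/\sqrt m$. For $l>m$ set $u_l=v_l=0$. Then $\La_A(u_l)^2\preceq I/m$ and $\sum_l\langle v_l,x\rangle^2\le|x|^2$, so \eqref{eq:constraints} holds. Finally,
\[
\sum_l\langle u_l,v_l\rangle\ge\frac1m\sum_{k=1}^m\sqrt k\ge\frac23\sqrt m.\qedhere
\]
\end{proof}

\section{$\sqrt{d\log\nu}$ is the Optimal Bound}\label{sec:sharp}

This section proves Theorem \ref{thm:sharp}. The extremal polytopes live in the space $E$ of traceless symmetric $d\times d$ matrices, with the trace inner product. Its dimension is $g=(d-1)(d+2)/2$.

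\subsection{Random signature matrices and the beta distribution}

Let $d\ge4$ be even. Put $J=O^T(I_{d/2}\oplus-I_{d/2})O$, where $O$ is a Haar distributed orthogonal matrix. Then $J\in E$ and $\|J\|=1$.

\begin{lem}\label{lem:tail}
Let $0<\eps\le1/4$ and $0<\kappa\le1/2$. For every $Y\in E$ with $\|Y\|=1$,
\[
\PP\big(|\tr(YJ)|\ge(1-\eps)\kappa\big)\ge\frac{\eps^2\kappa^2}{2d}\big(1-(1+\eps)^2\kappa^2\big)^{d/4}.
\]
\end{lem}

\begin{proof}
Replacing $Y$ by $-Y$ if necessary, choose a unit vector $w$ with $w^TYw=1$. Put $s=w^TJw$. The variable $(1+s)/2$ has the beta distribution with parameters $d/4,d/4$. Thus $s$ has density $c_d(1-s^2)^{d/4-1}$ on $[-1,1]$, and $c_d\ge1/2$ because the second factor is at most $1$. Integrating over $[\kappa,(1+\eps)\kappa]$ gives
\begin{equation}\label{eq:betatail}
\PP(s\ge\kappa)\ge\frac{\eps\kappa}2\big(1-(1+\eps)^2\kappa^2\big)^{d/4}.
\end{equation}

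The matrix $\E[J\mid s\ge\kappa]$ is traceless and commutes with all orthogonal matrices that fix $w$. It therefore equals
\[
\kappa'\,\frac{d\,ww^T-I}{d-1},\qquad\text{where }\kappa'=\E[s\mid s\ge\kappa]\ge\kappa .
\]
Since $\tr Y=0$, it follows that $\E[\tr(YJ)\mid s\ge\kappa]\ge\kappa$. We always have $\tr(YJ)\le d$. Hence the conditional probability that $\tr(YJ)\ge(1-\eps)\kappa$ is at least $\eps\kappa/d$. Multiply by \eqref{eq:betatail}.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
By Theorem \ref{thm:dilate}, it suffices to show that $\Theta(d,\nu)\ge(1-o(1))\sqrt{d\log\nu}$. Adding zero direct summands in \eqref{eq:dual} shows that $\theta_L(d)$ is nondecreasing in $d$. So we may assume $d$ is even.

Fix $0<\eps\le1/4$ and put
\[
\kappa=2(1-2\eps)\sqrt{\frac{\log\nu}d},\qquad\delta=\frac{\eps\kappa}d,\qquad N=\lfloor\nu/2\rfloor .
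\]
Then $\kappa\to0$, and $\kappa^2\ge1/d$ for large $d$. Also
\[
(1+\eps)^2\kappa^2\,\frac d4\le(1-\eps)^2\log\nu .
\]
For large $d$, the probability in Lemma \ref{lem:tail} is therefore at least $q=\eps^2\nu^{\eps-1}/(2d^2)$.

Choose a $\delta$-net, in the operator norm, of $\{Y\in E:\|Y\|=1\}$ with at most $(3/\delta)^g$ points. Let $J_1,\dots,J_N$ be independent copies of $J$. The probability that some $Y$ in the net has $\max_i|\tr(YJ_i)|<(1-\eps)\kappa$ is at most $(3/\delta)^ge^{-Nq}$. This tends to zero, because $Nq\ge\eps^2\nu^\eps/(6d^2)$ grows faster than every power of $d$, while $g\log(3/\delta)$ grows polynomially.

Fix an outcome for which there is no such $Y$. Since $|\tr((Y-Y')J_i)|\le d\|Y-Y'\|$ and $d\delta=\eps\kappa$, we conclude that
\begin{equation}\label{eq:poly}
\max_i|\tr(YJ_i)|\ge(1-2\eps)\kappa\,\|Y\|\qquad\text{for all }Y\in E.
\end{equation}

Let $E_1,\dots,E_g$ be an orthonormal basis of $E$, and identify $x\in\R^g$ with $Y=\sum_jx_jE_j$. Let $L=L_A$ be the diagonal pencil with the $2N\le\nu$ entries $1\pm\tr(YJ_i)$. By \eqref{eq:poly}, $\fs_L$ is bounded, so $L$ is balanced.

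Take $X=B=(E_1,\dots,E_g)$. Since $\sum_j\tr(E_jJ_i)E_j=J_i$, the matrix $\La_A(X)$ is the direct sum of the $\pm J_i$ and has norm $1$. We have $\La_B(x)=Y$, which by \eqref{eq:poly} has norm at most $1/((1-2\eps)\kappa)$ for $x\in\fs_L$. Finally, $\langle B,X\rangle/d=g/d\ge d/2$. Substituting in \eqref{eq:test} gives
\[
\theta_L(d)\ge(1-2\eps)\,\frac{\kappa d}2=(1-2\eps)^2\sqrt{d\log\nu}.
\]
As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The order of growth}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The upper bound combines Corollary \ref{cor:law} with the bound $\theta_L(d)\le d$ of \cite[Theorem 1.4]{HKMS}. For the lower bound, put
\[
n=\min\big\{d,\lfloor\log_5(\nu/2d)\rfloor\big\},\qquad r=\lfloor d/n\rfloor\ge\frac d{2n}.
\]
The hypothesis gives $\nu/(2d)\ge5\sqrt\nu$, so $n\ge1$ and $n\ge\frac14\min\{d,\log\nu\}$.

Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\R^n$ with at most $5^n$ points. On $(\R^n)^r$, let $L=L_A$ be the diagonal pencil with entries $1\pm\langle a,x^{(i)}\rangle$ for $a\in\mathcal N$ and $i\le r$. Its size is at most $2r5^n\le\nu$. Every $x\in\fs_L$ has $|x^{(i)}|\le2$ for all $i$, and hence $|x|^2\le4r$.

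For $l\le rn$ take $u_l=e_l$ and $v_l=e_l/(2\sqrt r)$, and let the remaining vectors be zero. These satisfy \eqref{eq:constraints}, so $\Gamma_L(d)\ge n\sqrt r/2\ge\sqrt{dn/8}$. The diagonal case of Theorem \ref{thm:formula} finishes the proof, as $12\sqrt{32}<68$.
\end{proof}

\section{From $k$-Positive to Completely Positive}\label{sec:kpos}

We repeat the construction of Section \ref{sec:dilate} with $n=2$, replacing Gaussian vectors by Gaussian $d\times k$ matrices. Fix $X\in\cD_{L_A}(d)$. Let $a$ and $b$ be independent $d\times k$ matrices with independent standard Gaussian entries, and put
\[
G=\frac{a+b}{\sqrt2},\qquad Y=\frac{a^TXb+b^TXa}2\in\bS_k^g .
\]

\begin{lem}\label{lem:k}
For every $Z\in\bS_d^g$,
\[
\E\langle G^TZG,Y\rangle=\frac{k(k+1)}2\langle Z,X\rangle .
\]
Moreover, $\E\|\La_A(Y)\|^2\le10\,kd\log(2e\nu k)$.
\end{lem}

\begin{proof}
Fix $j$, and let $P=a^TZ_jb$ and $Q=a^TX_jb$. Then $\E[P_{st}Q_{s't'}]=\delta_{ss'}\delta_{tt'}\tr(Z_jX_j)$. By parity, the terms $a^TZ_ja$ and $b^TZ_jb$ contribute nothing to $\E\tr(G^TZ_jG\,Y_j)$. This expectation therefore equals
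\[
\tfrac12\E\tr(PQ^T)+\tfrac12\E\tr(PQ)=\tfrac12(k^2+k)\tr(Z_jX_j).
\]

For the second claim, condition on $b$, whose columns we call $b_t$. Put
\[
M_{lt}=\La_A(b_t^TXe_l),\qquad R_{ls}=\sum_tM_{lt}\otimes e_se_t^T .
\]
Then $\La_A(Y)=\sum_{l,s}a_{ls}\,\frac12(R_{ls}+R_{ls}^T)$. The $M_{lt}$ are symmetric, so as in Lemma \ref{lem:column},
\begin{align*}
\sum_{l,s}R_{ls}R_{ls}^T&=\sum_{l,t}M_{lt}^2\otimes I\preceq\sum_t|b_t|^2I\preceq k\|b\|^2I,\\
\sum_{l,s}R_{ls}^TR_{ls}&=k\,(I\otimes b)^T\La_A(X)^2(I\otimes b)\preceq k\|b\|^2I.
\end{align*}
For any square matrix $R$ we have $\frac14(R+R^T)^2\preceq\frac12(RR^T+R^TR)$. Thus Lemma \ref{lem:series}(b) applies in size $\nu k$ with $\sigma^2=k\|b\|^2$. Finally, $\E\|b\|\le\sqrt d+\sqrt k$ by \cite[Section 7.3]{Ver}, so \eqref{eq:conc} gives $\E\|b\|^2\le4d+1\le5d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpos}]
The hypothesis is $\cD_{L_A}(k)\subseteq\cD_{L_B}(k)$, and the desired conclusion is $\cD_{L_A}\subseteq\rho\,\cD_{L_B}$. It suffices to check the latter at level $d$.

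Let $X\in\cD_{L_A}(d)$, let $\psi\in\R^d\otimes\R^d$ be a unit vector with matrix $\Psi$, and put $Z=\Psi^TB\Psi$. By homogeneity, the hypothesis gives $\La_B(Y)\preceq\|\La_A(Y)\|I$. Applying \eqref{eq:Psi} to the matrix $\Psi G$, we get
\[
\langle G^TZG,Y\rangle\le\|\La_A(Y)\|\,\tr(G^T\Psi^T\Psi G).
\]
The trace on the right has mean $k$ and variance $2k\tr\big((\Psi^T\Psi)^2\big)\le2k$. Its $L^2$ norm is therefore at most $k+1$. By Lemma \ref{lem:k} and the Cauchy--Schwarz inequality,
\[
\langle\La_B(X)\psi,\psi\rangle=\langle Z,X\rangle\le\frac2k\sqrt{10\,kd\log(2e\nu k)}=\rho .
\]

For the last statement, write $L=L_A$ and suppose $\rho$ has the stated property for all $B\in\bS_d^g$. If $\fs_L\subseteq\fs_{L_B}$, then dilating tuples of size $k$ shows that $\cD_L(k)\subseteq\theta_L(k)\,\cD_{L_B}(k)$. So $A_j\mapsto B_j/\theta_L(k)$ is $k$-positive, and $\cD_L\subseteq\rho\,\theta_L(k)\,\cD_{L_B}$. Hence $\theta_L(d)\le\rho\,\theta_L(k)$. Corollary \ref{cor:law} gives $\theta_L(d)\ge\sqrt d/77$ and $\theta_L(k)\le\sqrt{2k\log(2e\nu)}$, and the claim follows.
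\end{proof}

\end{document}
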